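# Translation hyperovals from fewer axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick and Jackson characterised the Bruck–Bose images of translation hyperovals in PG(4,q), q even, by four axioms. D'haeseleer and Van de Voorde extended this to PG(2k,q). We show that the first and fourth axioms, together with the second axiom at a single point, characterise these sets in every dimension. No assumption is needed on the parity of q, the parity of the dimension, or the number of points. In PG(4,q) we show that the fourth axiom is redundant. For q ≥ 7 we classify all sets of q² points in PG(4,q) that satisfy only the first two axioms.

## 1. Introduction

Let $C$ be a set of points of $\mathrm{PG}(n,q)$, with a family of planes called *$C$-planes*. A *$q$-arc* is a set of $q$ coplanar points, no three collinear. Consider the following axioms.

- **(A1)** Each $C$-plane meets $C$ in a $q$-arc.
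- **(A2)** Any two points of $C$ lie in exactly one $C$-plane.
- **(A3)** Each affine point not in $C$ lies in exactly one $C$-plane.
- **(A4)** A plane containing at least three points of $C$ either contains exactly four or is a $C$-plane.

Axiom (A3) refers to a given hyperplane at infinity $\Sigma_\infty$, disjoint from $C$. The other axioms are projective.

For $q$ even and $\sigma$ a generator of $\mathrm{Aut}(\mathbb F_q)$, put
$$T(k,\sigma)=\{(1,x_1,\dots,x_k,x_1^\sigma,\dots,x_k^\sigma):x_i\in\mathbb F_q\}\subset \mathrm{PG}(2k,q).$$
With $X_0=0$ at infinity, this is the André/Bruck–Bose image of the affine part of a translation hyperoval of $\mathrm{PG}(2,q^k)$ (see Section 2).

### Known results

Barwick and Jackson [1] proved the following for even $q>2$. If $q^2$ affine points of $\mathrm{PG}(4,q)$ satisfy (A1)–(A4), then for a suitable regular spread they form, with two points at infinity, a translation hyperoval of $\mathrm{PG}(2,q^2)$.

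The strongest extension I know is due to D'haeseleer and Van de Voorde [4], who generalised this characterisation to $q^k$ affine points of $\mathrm{PG}(2k,q)$, $q$ even. They derive it from a theorem on directions, which gives the same conclusion for even $q\ge16$ when the points determine $q^k-1$ directions and every line contains $0$, $1$, $3$ or $q-1$ of them.

For odd $q\ge7$, Barwick and Jackson [2] characterised conics of $\mathrm{PG}(2,q^2)$ by (A1), (A2) and two further axioms:

- **(B3)** Each affine point not in $C$ lies in zero or two $C$-planes.
- **(B4)** A plane containing more than four points of $C$ is a $C$-plane.

### New results

The first theorem removes (A3) and the assumptions on parity, dimension and cardinality from the characterisation by (A1)–(A4). It also weakens (A2) to:

- **(A2′)** There is a point $O\in C$ such that every other point of $C$ lies with $O$ in exactly one $C$-plane.

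**Theorem A.** *Let $q\ge4$ be any prime power. Let $C$ span $\mathrm{PG}(n,q)$, $n\ge3$, and satisfy (A1), (A2′) and (A4). Then $q$ is even, $n=2k$, $|C|=q^k$, and $C$ is projectively equivalent to some $T(k,\sigma)$.*

*If (A2) and (A3) also hold, the equivalence takes $\Sigma_\infty$ to $X_0=0$.*

So, given the other axioms, (A3) serves only to identify the hyperplane at infinity. In the setting of [1] one may instead delete (A4).

**Theorem B.** *Let $q\ge4$ be any prime power. Let $C$ be a set of $q^2$ affine points of $\mathrm{PG}(4,q)$ satisfying (A1), (A2) and (A3). Then $q$ is even and $C$ is affinely equivalent to some $T(2,\sigma)$.*

If both (A3) and (A4) are deleted, new examples appear, and they can be listed completely.

**Theorem C.** *Let $q\ge7$ be any prime power. A set $C$ of $q^2$ points of $\mathrm{PG}(4,q)$ admits a family of planes satisfying (A1) and (A2) if and only if it is projectively equivalent to one of the following:*

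1. *an ovoid of a hyperplane, with one point removed;*
2. *$Q_c=\{(1,x,y,xy,x^2+cy^2):x,y\in\mathbb F_q\}$, with $c\ne0$;*
3. *$T(2,\sigma)$, with $q$ even.*

It follows that (B4) is also unnecessary in the characterisation of conics.

**Corollary D.** *Let $q\ge7$ be odd. A set of $q^2$ affine points of $\mathrm{PG}(4,q)$ satisfying (A1), (A2) and (B3) is affinely equivalent over $\mathbb F_q$ to the parabola $\{(z,z^2):z\in\mathbb F_{q^2}\}$.*

The proofs do not use the theorems of [1], [2] or [4]. The plan of first proving $\mathbb F_2$-linearity, used for Theorem A, comes from [4]. The use of parallel classes of $C$-planes comes from [1, 2].

## 2. Preliminaries

A *cap* is a point set with no three points collinear. A *secant* of a cap contains two of its points. A *tangent* of a plane arc is a line of its plane containing exactly one of its points. An *ovoid* of $\mathrm{PG}(3,q)$, $q>2$, is a cap of $q^2+1$ points. Every plane meets an ovoid in $1$ or $q+1$ points [5].

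We use two classical results, both for even $q\ge4$.

**Fact 1** (Tallini [7]). *Every $q$-arc of $\mathrm{PG}(2,q)$ lies in a hyperoval, that is, a $(q+2)$-arc. Every line meets a hyperoval in $0$ or $2$ points.*

**Fact 2** (Payne [6]). *An additive subgroup of $\mathbb F_q^2$ that is a $q$-arc is $\mathrm{GL}(2,q)$-equivalent to $\{(x,x^\sigma):x\in\mathbb F_q\}$ for a generator $\sigma$ of $\mathrm{Aut}(\mathbb F_q)$.*

Such a subgroup determines $q-1$ directions. Taking the other two as axes makes it the graph of an additive permutation, which is the usual setting of Payne's theorem.

**The sets $T(k,\sigma)$ are translation hyperovals.** Let $q=2^h$ and $x^\sigma=x^{2^i}$, where $\gcd(i,h)=1$. Choose $j\equiv i\pmod h$ with $\gcd(j,hk)=1$. Let $(b_r)$ be a basis of $\mathbb F_{q^k}$ over $\mathbb F_q$. Use the bases $(b_r)$ and $(b_r^{2^j})$ in the two coordinates of $\mathbb F_{q^k}^2$. Then $\{(z,z^{2^j})\}$, the affine part of a translation hyperoval, becomes $T(k,\sigma)$. The $\mathbb F_{q^k}$-lines through the origin give the required Desarguesian spread of $X_0=0$.

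**They satisfy (A1)–(A4).** Take as $C$-planes the *standard planes*, whose affine parts are
$$\{(p+sa,\;p^\sigma+ta^\sigma):s,t\in\mathbb F_q\},\qquad p,a\in\mathbb F_q^k,\ a\neq0.$$
They correspond to the lines of $\mathrm{AG}(k,q)$, and each meets $T(k,\sigma)$ in the arc $t=s^\sigma$. This gives (A1) and (A2).

A point $(x,y)$ with $y\ne x^\sigma$ lies only in the plane of the line through $x$ whose direction $a$ satisfies $y-x^\sigma\in\mathbb F_qa^\sigma$. This gives (A3).

For (A4), translate three points of the set so that their parameters are $0,a,b$. If $a,b$ are dependent, the points span a standard plane. Otherwise their plane $\{(sa+tb,\,sa^\sigma+tb^\sigma)\}$ meets $T(k,\sigma)$ exactly where $s,t\in\mathbb F_2$.

## 3. Proof of Theorem A

In this section $C$ satisfies the hypotheses of Theorem A.

**Lemma 1.** *$C$ is a cap.*

*Proof.* Suppose a line $m$ contains at least three points of $C$. No plane through $m$ is a $C$-plane, so each contains exactly four points of $C$. Since $C\not\subset m$, the line has exactly three points of $C$, and each plane through it has exactly one more. Thus every solid through $m$ contains exactly $q+4$ points of $C$.

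Let $q=4$. Fix such a solid and a point $A\in m\cap C$. Consider the five points of $C$ in the solid off $m$. The plane through $A$ and any two of them does not contain $m$, so it contains exactly three of them. This partitions the ten pairs into groups of three, which is impossible.

Let $q\ge5$. Take a $C$-plane $\pi$ through a point of $m\cap C$. Choose $X\in(m\cap C)\setminus\pi$ and $A\in(\pi\cap C)\setminus m$. The line $AX$ contains only two points of $C$, because $\langle m,A\rangle$ contains only four. Each of the $q-1$ planes $AXB$, with $B\in(\pi\cap C)\setminus\{A\}$, contains a further point of $C$, which lies off $\pi$ and off $AX$. These points are distinct. So the solid $\langle\pi,m\rangle$ contains at least $2q>q+4$ points of $C$, a contradiction. ∎

The next lemma is the main step.

**Lemma 2.** *Let $\pi$ be a $C$-plane through $O$ and put $L=\pi\cap C$. Let $H$ be a solid through $\pi$ such that $T=(H\cap C)\setminus\pi$ is nonempty. Then $q$ is even and $|T|=q$. For distinct $X,Y\in T$, the point $XY\cap\pi$ lies on no tangent of $L$.*

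*Proof.* Put $t=|T|$ and $S=H\cap C$. Project $H$ from $O$, and regard the image of $\pi$ as the line at infinity. By Lemma 1, $T$ maps injectively onto a set $T'\subset\mathrm{AG}(2,q)$.

The two tangents of $L$ at $O$ give two directions. Call the lines in these directions *rows* and *columns*. The *size* of a line is its number of points in $T'$. By (A2′) and (A4), rows and columns have size $0$, $1$, $3$ or $q-1$, and all other lines have size $0$ or $2$. In particular, $t$ is even and $t\le2q$.

Let $r(Z)$ and $c(Z)$ be the sizes of the row and column through an affine point $Z$. Counting along the lines through $Z$ gives
$$r(Z)+c(Z)=t-q+2\quad(Z\in T'),\qquad r(Z)+c(Z)\equiv0\pmod 2\quad(Z\notin T').\tag{1}$$

*Step 1. Either $t=q$, or $T'$ is the disjoint union of $q-1$ points of a row and $q-1$ points of a column.*

Suppose $q$ is even. Nonempty rows and columns have odd size, so by (1) no row or column is empty. Assume $d=t-q>0$. As $t<3q$, some row has size $1$. By (1), the column through its point has size $d+1$, and so all other columns have size $1$. By symmetry, one row has size $d+1$ and the other $q-1$ rows have size $1$. By (1), the points of these $q-1$ rows all lie in the large column. Hence $d+1=q-1$, and $T'$ has the stated form.

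Suppose $q$ is odd. By (1), $Z\in T'$ exactly when $r(Z)+c(Z)$ is odd. Let $a$ and $b$ be the numbers of rows and of columns of odd size. Both are even, since $t$ is even, so both are less than $q$. A row of even size has size $b$, so $b\in\{0,q-1\}$. Likewise $a\in\{0,q-1\}$. Now
$$0<t=a(q-b)+b(q-a)\le2q$$
forces $a=b=q-1$. Again $T'$ has the stated form.

*Step 2. The second alternative is impossible.*

In that case $S$ is the union of three plane $q$-arcs through $O$, and $|S|=3q-2$.

Let $q\ge7$. Take points $A,X\ne O$ on two different arcs. A plane of $H$ through $AX$ contains at most $6<q$ points of $S$, and hence at most four. So $3q-2\le2+2(q+1)$, which is false.

Let $q=5$, so $|S|=13$. Let $N_i$ be the number of planes of $H$ with exactly $i$ points of $S$. Counting incidences of planes with points, pairs and triples gives
$$N_1+2N_2+4N_4+5N_5=403,\qquad N_2+6N_4+10N_5=468,\qquad 4N_4+10N_5=286.$$
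Hence $N_1=39-5N_5$, so $N_5\le7$. The planes through a secant split the other $11$ points into parts of size $2$ or $3$. So each of the $78$ pairs lies in a five-point plane, and $10N_5\ge78$. This is a contradiction.

Let $q=4$, so $|S|=10$. Within $H$, each secant lies in four four-point planes and one two-point plane. So each point of $S$ lies in $12$ four-point planes and $9$ two-point planes. These are all $21$ planes through it. Thus every plane of $H$ meets $S$ in an even number of points.

For $Z\in H\setminus S$, consider the lines through $Z$ containing exactly one point of $S$. In the quotient plane $\mathrm{PG}(2,4)$ they form a set met evenly by every line. Such a set is empty or has at least six points. So $Z$ lies on five secants or on at most two.

At its three points outside $S$, a secant meets exactly four other secants, one in each of its four-point planes. Two of the four meet it in the same point, and so all four do. Therefore every point outside $S$ that lies on two secants lies on five. This applies to the three diagonal points of the quadrangle $L$.

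Project $S\setminus\{X\}$ onto $\pi$ from a point $X\in T$. The image has nine points and meets every line in $0$, $1$ or $3$ points. It contains $L$ and its diagonal points, which form a Fano subplane. Joining an eighth point to these seven gives seven distinct lines, and hence at least $15$ points. This is a contradiction.

*Step 3.* We now have $t=q$, so $q$ is even. Fix any $A\in L$ and $X\in T$. Each of the $q-1$ planes $AXB$, with $B\in L\setminus\{A\}$, contains a point of $T\setminus\{X\}$. These points are distinct, so they exhaust $T\setminus\{X\}$. Hence for every $Y\in T\setminus\{X\}$, the point $XY\cap\pi$ lies on a secant through $A$. It differs from $A$ by Lemma 1, so it lies on no tangent at $A$. ∎

Since $n\ge3$, a solid as in Lemma 2 exists. So $q$ is even.

**Lemma 3.** *Two $C$-planes through $O$ meet only in $O$. Each $C$-plane $\pi$ through $O$ contains a line $\ell_\pi$, disjoint from $C$, with the following property: if $X,Y\in C\setminus\pi$ and the line $XY$ meets $\pi$, then it meets $\ell_\pi$.*

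*Proof.* Suppose two such planes $\pi,\pi'$ share a line. By (A2′), this line is a tangent of $\pi\cap C$ at $O$. Every secant of $\pi'\cap C$ not through $O$ meets it, contrary to Lemma 2.

By Fact 1, extend $\pi\cap C$ to a hyperoval by two points $P,N$, and put $\ell_\pi=PN$. Every other line of $\pi$ through $P$ is a tangent of $\pi\cap C$. Now apply Lemma 2. ∎

Write $O=\langle e\rangle$, and let $W_\pi$ be the two-dimensional vector space underlying $\ell_\pi$. By Lemma 3, distinct spaces $W_\pi$ meet trivially. Each $A\in C\setminus\{O\}$ has a unique expression
$$A=\langle e+u_A\rangle,\qquad u_A\in W_\pi,$$
where $\pi$ is the $C$-plane through $O$ and $A$. Put
$$U=\{0\}\cup\{u_A:A\in C\setminus\{O\}\},\qquad U_\pi=U\cap W_\pi.$$
Then $u\mapsto\langle e+u\rangle$ is a bijection from $U$ to $C$, and $U_\pi$ is a $q$-arc in the affine plane $W_\pi$.

**Lemma 4.** *$U$ is an additive group.*

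*Proof.* Let $A,B\ne O$ lie in different $C$-planes through $O$. The plane $OAB$ is not a $C$-plane, so it contains exactly one further point $D$ of $C$. It meets the $C$-plane through $OA$ only in the line $OA$, and similarly for $OB$ and $OD$. Lemma 3 therefore gives
$$OA\cap BD=\langle u_A\rangle,\qquad OB\cap AD=\langle u_B\rangle,\qquad OD\cap AB=\langle u_D\rangle.$$
The first two equations give $D=\langle e+u_A+u_B\rangle$. In characteristic two, the third then gives $\langle u_D\rangle=\langle u_A+u_B\rangle$. Hence $u_A+u_B=u_D\in U$.

Now let $u,u'$ be distinct nonzero elements of the same $U_\pi$. Choose $x\in U\setminus U_\pi$. Then $u+x$ and $u'+x$ lie in $U\setminus U_\pi$. They do not lie in a common $W_{\pi'}$, because their sum is a nonzero vector of $W_\pi$. By the first paragraph, their sum $u+u'$ lies in $U$. ∎

**Completion of the proof.** Since $C$ is a cap, each one-dimensional $\mathbb F_q$-space contains at most two vectors of $U$. Fix $\lambda\in\mathbb F_q\setminus\mathbb F_2$. Then $U\cap\lambda U=0$, so the $\mathbb F_q$-span $W$ of $U$ satisfies $|W|\ge|U|^2$. This is the Blokhuis–Lavrauw bound for scattered subspaces [3].

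The subgroups $U_\pi$ have order $q$ and partition the nonzero vectors of $U$. So $q-1$ divides $|U|-1$. As $|U|$ is a power of two, $|U|=q^k$ for some $k$.

There are $(q^k-1)/(q-1)$ groups $U_\pi$. A subgroup of order at most $q^{k-1}$ has fewer nonzero elements than this, so it meets some $U_\pi$ trivially. We can therefore choose $k$ of these groups, one at a time, so that
$$U=U_1\oplus\dots\oplus U_k.$$
Let $W_i$ be the span of $U_i$. From $|W|\ge q^{2k}$ we obtain
$$W=W_1\oplus\dots\oplus W_k=U\oplus\lambda U.$$

Suppose $e\in W$, say $e=u+\lambda u'$ with $u,u'\in U$. Then $u'\ne0$, since $e+u\neq 0$. But then $\langle e+u\rangle=\langle u'\rangle=\langle e+u+u'\rangle$, contrary to injectivity. So $e\notin W$, and $n=2k$.

Next we show that the pairs $(W_i,U_i)$ are linearly isomorphic over $\mathbb F_q$. For $q=4$ this holds because $U_i$ is the $\mathbb F_2$-span of a basis of $W_i$.

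For $q\ge8$, choose nonzero $u_i\in U_i$, and let $U_\pi$ contain $u_1+\dots+u_k$. The projection $W_\pi\to W_i$ is nonzero and maps $U_\pi$ into $U_i$. If it had rank one, its kernel and image would each contain at most two vectors of $U$, giving $q\le4$. So it is an isomorphism, and it carries $U_\pi$ onto $U_i$.

By Fact 2, there are a single $\sigma$ and bases of the $W_i$ in which every $U_i$ is $\{(x,x^\sigma)\}$. In these coordinates $C=T(k,\sigma)$.

Finally, assume (A2) and (A3). For nonzero $u\in U$, the point $\langle u\rangle\notin C$ lies on $q^k/2>q/2$ secants, and hence in more than one $C$-plane. So it lies in $\Sigma_\infty$. These points span $X_0=0$. ∎

## 4. Proof of Theorem B

In this section and the next, $C\subset\mathrm{PG}(4,q)$ has $q^2$ points and satisfies (A1) and (A2). In particular, $C$ is a cap. Call the intersections of $C$ with the $C$-planes *blocks*, and write $\pi_L$ for the plane of a block $L$. The blocks form a $2$-$(q^2,q,1)$ design, that is, an affine plane of order $q$. So they fall into $q+1$ parallel classes.

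**Lemma 5.** *Let $q\ge4$. Suppose that the planes of any two intersecting blocks meet in just one point, and that the planes of each parallel class share a line. Then $q$ is even and $C$ is projectively equivalent to some $T(2,\sigma)$, with $X_0=0$ spanned by two of the shared lines.*

*Proof.* Let $\ell_1,\ell_2,\ell_3$ be the lines shared by three classes. Each is disjoint from $C$, and hence from the planes of all other classes. So $\ell_1$ and $\ell_2$ span a hyperplane. It contains no point of $C$, since otherwise it would contain a plane of the first class, and this plane would meet $\ell_2$. Take this hyperplane at infinity.

Choose affine coordinates $(v,w)\in\mathbb F_q^2\times\mathbb F_q^2$, with origin in $C$, so that the planes of the first two classes have equations $w=\text{const}$ and $v=\text{const}$. Then $C=K\times K'$ for two $q$-arcs $K,K'$ containing $0$.

The plane of the third class through the origin misses $\ell_1$ and $\ell_2$, so it is the graph of a linear bijection. We may assume that it is $w=v$. Then $K'=K$.

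Within this plane, $\ell_3$ has homogeneous equation $X_0+\psi(v)=0$ for some linear form $\psi$. Since $\ell_3$ misses $C$, we have $1+\psi(v)\ne0$ for $v\in K$. For $c\in K$, the plane of the third class through $(0,c)$ is $w=v+(1+\psi(v))c$. Its block meets every block $v=\text{const}$, so
$$v+(1+\psi(v))c\in K\qquad\text{for all }v,c\in K.\tag{2}$$

Take $v=c\ne0$. The point $(2+\psi(c))c$ of $K$ is collinear with $0$ and $c$, and it differs from $c$. So it is $0$. Thus $\psi=-2$ on $K\setminus\{0\}$. This set is not contained in a line, so $\psi=0$ and the characteristic is two.

Now (2) says that $K$ is a group. Since $C=K\times K$, Fact 2 completes the proof. ∎

**Proof of Theorem B.** Identify the affine space with $V=\mathbb F_q^4$, and consider only the affine parts of planes. By (A3), planes of intersecting blocks have just one common point, and planes of parallel blocks are disjoint. By Lemma 5, it suffices to show that planes of parallel blocks have the same line at infinity.

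Each point of $C$ lies in $q+1$ of the $C$-planes. So for every $E\subset V$, axiom (A3) gives
$$\sum_{\pi}|\pi\cap E|=|E|+q\,|C\cap E|,\tag{3}$$
where the sum is over all $C$-planes.

Fix a block $L$, and let $W$ be the direction space of $\pi_L$. Let $\rho:V\to V/W$ be the quotient map, and put $p=\rho(\pi_L)$. The plane of each of the $q^2$ other blocks meeting $L$ maps bijectively onto $V/W$. So such a block maps to an arc through $p$. Consequently:

$(*)$ *Points of $C\setminus L$ whose images lie on one line through $p$ belong to a single block parallel to $L$.*

The plane of each of the $q-1$ blocks parallel to $L$ maps onto a point other than $p$, or onto a line missing $p$. Call the block *flat* or *slanted* accordingly. Let $r$ be the number of slanted blocks. We must show that $r=0$.

Suppose that a slanted plane maps onto a line $m$. For $z\in m$, apply (3) to $E=\rho^{-1}(z)$. The planes of the blocks meeting $L$ contribute $q^2=|E|$, and the slanted plane contributes a further $q$. Hence $E$ contains a point of $C$. This point is not in a flat block, since the plane of that block would be $E$, which meets the slanted plane. So every point of $m$ is the image of a point of a slanted block.

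By $(*)$, flat blocks can map only to the line through $p$ parallel to $m$, and there is at most one of them. Thus $r\ge q-2$.

A line through $p$ receives at most two points of a slanted block. So each slanted block uses at least $\lceil q/2\rceil$ of the $q+1$ lines through $p$. By $(*)$,
$$(q-1-r)+r\lceil q/2\rceil\le q+1.$$
Together with $r\ge q-2$, this forces $q=4$ and $r=2$. The theorem is proved for $q\ge5$.

*The case $q=4$, $r=2$.* Equality holds above. So the two slanted blocks map two-to-one onto pairs $\{a,a'\}$ and $\{b,b'\}$, which partition $m$. The flat block maps to a point $p'$ with $pp'$ parallel to $m$.

Each of the $16$ blocks meeting $L$ maps onto a set consisting of $p$, $p'$, one of $a,a'$, and one of $b,b'$. Each of the four choices occurs four times, and at most two choices have sum zero. Therefore **at least eight blocks have nonzero sum** in $V$.

We claim that for every parallel class there is an affine function $V\to\mathbb F_4$ that is $0$ on two blocks of the class and $1$ on the other two. Apply the analysis above to a block of the class. If it has slanted parallels, use the parallel lines $pp'$ and $m$. Otherwise the class maps onto four points of $\mathrm{AG}(2,4)$. No three are collinear, by $(*)$ applied to each block of the class. Two of their six joining lines are then parallel, as there are only five directions. This proves the claim.

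The affine plane of order four is unique, so we may identify the design on $C$ with $\mathrm{AG}(2,4)$ on $\mathbb F_4^2$. For the $i$th parallel class, let $D_i$ be the two-dimensional space of $\mathbb F_2$-linear forms $\mathbb F_4^2\to\mathbb F_2$ that are constant on its blocks. The five spaces $D_i$ partition the $15$ nonzero forms.

Let $R$ be the group of those forms that are restrictions to $C$ of affine functions on $V$. A function $\mathbb F_4\to\mathbb F_2$ that takes each value twice is additive up to a constant. So, by the claim, $R$ meets every $D_i$ nontrivially. Hence $|R|\ge8$. Then $R$ contains two nonzero elements of some $D_i$, and so contains $D_i$.

A basis of this $D_i$ extends to an affine map $V\to\mathbb F_4^2$. It sends each block outside the $i$th class onto $\{0,1\}^2$, and so it is bijective on the plane of that block. The four points of $\{0,1\}^2$ sum to zero, so the four points of the block do too. Therefore **at most four blocks have nonzero sum**, a contradiction. ∎

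## 5. Proofs of Theorem C and Corollary D

### The examples

For an ovoid minus a point $Z$, take the planes through $Z$ other than the tangent plane. The sets $T(2,\sigma)$ were treated in Section 2.

For $Q_c$, put $F(x,y)=(xy,x^2+cy^2)$, and let $B$ be its polar bilinear map. Note that $F(v)\ne0$ for $v\ne0$. To the line $p+\mathbb F_qv$ of $\mathrm{AG}(2,q)$ assign the plane with affine part
$$\{(1,\;p+tv,\;F(p)+tB(p,v)+sF(v)):s,t\in\mathbb F_q\}.\tag{4}$$
It meets $Q_c$ exactly in the arc $s=t^2$. So (A1) and (A2) hold.

For the converse, let $q\ge7$. Clearly $C$ does not lie in a plane.

### The case where $C$ spans a solid

Project the solid from $P\in C$. The $C$-planes through $P$ become $q+1$ lines of a plane. Each contains $q-1$ images of points of $C$, and these lie on none of the other lines. So each line meets the others in at most two points altogether.

Suppose the lines are not all concurrent. Then no three are concurrent, since a line missing their common point would meet them in three points. But then each line meets the others in $q$ points, a contradiction.

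So the $C$-planes through $P$ share a line $t_P$, and $t_P\cap C=\{P\}$. The lines $t_P$ are distinct. Any two are coplanar by (A2), and they do not all lie in one plane. Hence they pass through a common point $Z\notin C$. Then $C\cup\{Z\}$ is a cap of $q^2+1$ points, which is case 1.

### The case where $C$ spans $\mathrm{PG}(4,q)$

Call two distinct blocks *partners* if they lie in a common hyperplane. Equivalently, their planes meet in a line. Part (a) of the next lemma has a counterpart in [2].

**Lemma 6.**

(a) *A hyperplane containing two blocks contains no other point of $C$.*

(b) *For each block $L$, the sets $M\setminus L$, with $M$ a partner of $L$, partition $C\setminus L$.*

(c) *The partners of $L$ are either the $q-1$ blocks parallel to $L$, or the $q$ blocks of one other parallel class.*

*Proof.* A hyperplane containing three points of a block contains the whole block.

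(a) Let a hyperplane $H$ contain blocks $L,M$ and a further point $X\in C$. At least $q-2$ blocks through $X$ meet $L\cup M$ in two points, and so lie in $H$. Any block missing $X$ meets at least $q-3\ge3$ of these in distinct points, so it also lies in $H$. Hence $C\subset H$, a contradiction.

(b) The $q+1$ hyperplanes through $\pi_L$ partition $C\setminus L$. If one of them contains two points of $C\setminus L$ whose block meets $L$, then it contains that block. So a hyperplane through $\pi_L$ containing no partner meets $C\setminus L$ within a single parallel block, and hence in at most two points.

By (a), distinct partners of $L$ are disjoint outside $L$. So either all partners are parallel to $L$, or all meet $L$. In the first case, having at most $q-2$ partners would give
$$|C\setminus L|\le q(q-2)+6<q^2-q.$$
In the second case, having at most $q-1$ partners would give
$$|C\setminus L|\le(q-1)^2+4<q^2-q.$$
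Thus there are $q-1$ parallel partners or $q$ intersecting partners. This proves (b).

(c) Suppose $L$ has $q$ intersecting partners. Any two of them are parallel or meet on $L$. If two meet at $P\in L$, then all pass through $P$, since no block is parallel to both. In that case the partners of $L$ are all the other blocks through $P$.

To exclude this, take a block $N\neq L$ meeting $L$ at a point other than $P$. By (b), $N$ has a partner $M$ through $P$. We have $M\ne L$, because $N$ is not a partner of $L$. Then $L$ and $N$ are partners of $M$ that meet outside $M$, contrary to (b). So the $q$ partners of $L$ are pairwise parallel. ∎

Suppose first that no two intersecting blocks are partners. By Lemma 6, the planes of a parallel class meet pairwise in lines, and no three lie in a hyperplane. So they share a line. Lemma 5 now gives case 3.

Otherwise, by Lemma 6(c), there are two parallel classes $\mathcal A,\mathcal B$ such that the partners of each block in one class are exactly the blocks of the other.

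Two planes of $\mathcal A$ meet in a single point $Z\notin C$. Each plane of $\mathcal B$ meets both in lines. These two lines intersect, so the plane contains $Z$. By symmetry, every plane of $\mathcal A$ contains $Z$.

Projection from $Z$ gives two families of $q$ pairwise skew lines in $\mathrm{PG}(3,q)$. Each line of one family meets every line of the other, so the families lie in the two reguli of a hyperbolic quadric. Take $Z=(0,0,0,0,1)$. Take the quadric to be $X_0X_3=X_1X_2$, with the two unused lines in $X_0=0$. Then
$$C=\{(1,x,y,xy,g(x,y)):x,y\in\mathbb F_q\}$$
for some function $g$. The blocks of $\mathcal A$ and $\mathcal B$ are $x=\text{const}$ and $y=\text{const}$.

Let $N$ be any other block. In the coordinates $(x,y)$ it is the graph of a permutation of $\mathbb F_q$. Its plane meets a plane of $\mathcal A$ only in a point of $C$, so $Z\notin\pi_N$. Therefore $N$ satisfies a nontrivial equation
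$$\alpha+\beta x+\gamma y+\delta xy=0,$$
and on $N$ the function $g$ is a linear combination of $1,x,y,xy$.

If $\delta\ne0$, the equation reads $(x-x_0)(y-y_0)=\varepsilon$. Taking $x=x_0$ gives $\varepsilon=0$. Then $y=y_0$ for all $x\ne x_0$, which is impossible for a permutation. So $N$ is a line $y=mx+b$ with $m\ne0$. There are $q(q-1)$ blocks $N$, so every such line occurs.

Thus, on every line in each of $q-1$ directions, $g$ agrees with a polynomial of degree at most two. Take linear coordinates $s,t$ with two of these directions as axes. By Lagrange interpolation, $g$ is a polynomial of degree at most two in each of $s$ and $t$.

Its total degree is at most $4<q$, so its restrictions to the lines above have degree at most two as formal polynomials. The quartic part is a multiple of $s^2t^2$ and vanishes in a third direction, so it is zero. The cubic part then vanishes in $q-1>3$ directions, so it is zero too.

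Hence $g$ is quadratic. Subtracting a combination of $X_0,\dots,X_3$ from $X_4$, we may assume $g=ax^2+by^2$. The blocks $y=0$ and $x=0$ are arcs, so $ab\ne0$. Rescaling $X_4$ gives case 2. This proves Theorem C. ∎

### Proof of Corollary D

Case 3 of Theorem C requires $q$ even. In case 1, the points of a line $t_P$ lie in $q+1$ of the $C$-planes, contrary to (B3). So $C=Q_c$, and the proof above shows that the $C$-planes are the planes (4).

Let $w=(w_1,w_2)\ne0$. The number of $C$-planes through $(1,p,F(p)+w)$ equals the number of directions $\langle v\rangle$ with $F(v)\in\mathbb F_qw$. These directions are the zeros of the form
$$w_2xy-w_1(x^2+cy^2),$$
whose discriminant is $w_2^2-4cw_1^2$.

If $c$ is a square, then $2q^2(q-1)>q^3$ points with $X_0\ne0$ lie in exactly one $C$-plane. They cannot all lie in $\Sigma_\infty$, so (B3) fails. Hence $c$ is a nonsquare.

Each point $(0,0,0,F(v))$ lies in at least $q$ of the $C$-planes, and so lies in $\Sigma_\infty$. Hence $\Sigma_\infty$ has an equation $a_0X_0+a_1X_1+a_2X_2=0$. It misses $C$, so it is $X_0=0$.

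Finally, for $z=x+y\sqrt c$ we have $z^2=(x^2+cy^2)+2xy\sqrt c$. This gives the required affine equivalence. ∎

## 6. Limits of the results

**In Theorem A, (A2′) cannot be replaced by the existence of a $C$-plane through every point.** Let $q\ge4$ be even. Take hyperovals in two distinct planes of $\mathrm{PG}(3,q)$ that share two points $P,N$, and delete $P$ and $N$. Take these two planes as the $C$-planes.

A secant of either remaining arc meets $PN$ outside $\{P,N\}$. Every line through that point meets the other arc in $0$ or $2$ points. So the $2q$ points satisfy (A1) and (A4), although the dimension is odd.

**Theorem B does not extend to $\mathrm{PG}(2k,q)$ for odd $k\ge3$.** Let $q\ge8$ be even, and let $C=\{(z,z^{q+1}):z\in\mathbb F_{q^k}\}$. Use the planes (4) with $F(z)=z^{q+1}$. Then (A1) and (A2) hold. Since $\gcd\big(q+1,\frac{q^k-1}{q-1}\big)=1$, the map $F$ permutes $\mathbb F_{q^k}^*/\mathbb F_q^*$. This gives (A3).

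For $p\notin\mathbb F_q$ we have $p+p^q\notin\mathbb F_q$, because $k$ is odd. So the planes of the lines $\mathbb F_q$ and $p+\mathbb F_q$ meet in exactly one point, and this point is not in $C$. In $T(k,\sigma)$, the planes containing $q$ points are the standard planes, and no two of them meet in this way. Hence $C$ is not equivalent to any $T(k,\sigma)$.
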